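\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
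\newcommand{\cV}{\mathcal{V}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[A short proof of upgraded free independence]{A short proof of upgraded free independence \\ for random unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jekel and Kunnawalkam Elayavalli that the Pinsker algebras of independent Haar random unitaries are almost surely freely independent in the matrix ultraproduct. Starting from the definition of $1$-bounded entropy, the proof needs one integration by parts on the unitary group and one union bound. It does not use model theory, diagonalization, the log-Sobolev inequality, or Voiculescu's asymptotic freeness theorem. The exceptional null set depends neither on the ultrafilter nor on its index set. As a result, the companion theorems on approximate commutants and on ultrapowers of Connes-embeddable free products follow quickly.
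\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

For each $n$, let $U_1^{(n)}, U_2^{(n)}, \dots$ be independent $n \times n$ Haar random unitaries, all defined on one probability space. Voiculescu proved that they are asymptotically free \cite{Voi91,Voi98}. Motivated by work of Houdayer and Ioana on free products \cite{HI}, Jekel and Kunnawalkam Elayavalli \cite{JKE} showed that freeness extends to many matrices which are not functions of a single $U_i^{(n)}$, and which may be chosen after all the unitaries have been sampled. The purpose of this paper is to give a simpler proof of their results. The most concrete one is the following.

\begin{introthm}[Approximate commutants] \label{thm: commutants}
Almost surely, the following holds. If $\mathbf{B}_i^{(n)} = (B_{i,\ell}^{(n)})_{\ell \in \bN}$ are tuples of $n \times n$ matrices with
\[
\sup_n \norm{B_{i,\ell}^{(n)}} < \infty, \qquad \lim_{n \to \infty} \norm{[U_i^{(n)},B_{i,\ell}^{(n)}]}_2 = 0 \qquad \text{for all } i, \ell,
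\]
then $\mathbf{B}_1^{(n)}, \mathbf{B}_2^{(n)}, \dots$ are asymptotically free. That is, the normalized trace of every alternating product of centered $*$-polynomials in these tuples tends to $0$.
\end{introthm}

The general statement takes place in an ultraproduct. By a \emph{matrix ultraproduct} we mean a tracial ultraproduct
\[
\cQ = \prod_{t \to \cU} M_{n(t)}(\bC),
\]
where $\cU$ is an ultrafilter on an arbitrary set and $\lim_{t \to \cU} n(t) = \infty$. Each outcome determines unitaries $u_i = [U_i^{(n(t))}]_t \in \cQ$. Since $\bE |\tr((U_i^{(n)})^m)|^2 \leq |m|/n^2$ for $m \neq 0$ \cite[Theorem 2.1]{DE}, almost surely
\begin{equation} \label{eq: Haar}
\lim_{n \to \infty} \tr((U_i^{(n)})^m) = 0 \qquad \text{for all } i \text{ and all } m \neq 0.
\end{equation}
In that case each $u_i$ is a \emph{Haar unitary}, meaning that its spectral measure is uniform on the circle. The \emph{Pinsker algebra} of $u_i$ \cite{HJNS} is the largest von Neumann subalgebra $\cP_i \subseteq \cQ$ containing $u_i$ whose $1$-bounded entropy $h(\cP_i:\cQ)$ vanishes; the definition of $h$ is recalled in \S \ref{subsec: entropy}.

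\begin{introthm}[Pinsker algebras] \label{thm: main}
Almost surely, in every matrix ultraproduct $\cQ$, the Pinsker algebras $\cP_1, \cP_2, \dots$ of $u_1, u_2, \dots$ are freely independent.
\end{introthm}

The main theorem of \cite{JKE} is the case of one fixed free ultrafilter on $\bN$, with $n(t) = t$. The extra generality costs nothing in the proof, and it shortens the applications.

\begin{introcor}[Commutants, amenable algebras, and orbits] \label{cor: examples}
Almost surely, in every matrix ultraproduct $\cQ$, the algebras $\{u_i\}' \cap \cQ$ are freely independent. So are any amenable algebras $\cA_i \ni u_i$, and so are the algebras generated by the sequential commutation orbits \cite{KEP} of the $u_i$.
\end{introcor}

The next statement contains all three parts of the free product theorem of \cite{JKE}.

\begin{introthm}[Ultrapowers of free products] \label{thm: free products}
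Let $\cM = *_{i \in I} \cM_i$ be a free product of diffuse Connes-embeddable tracial von Neumann algebras, and let $\cV$ be a free ultrafilter on any set. Let $\cN_i \subseteq \cM^{\cV}$ be generated by $\cM_i$ together with
\begin{enumerate}[(1)]
\item all subalgebras $\cA \subseteq \cM^{\cV}$ with $h(\cA:\cM^{\cV}) = 0$ and $\cA \cap \cM_i$ diffuse;
\item the sequential commutation orbits in $\cM^{\cV}$ of the Haar unitaries of $\cM_i$;
\item all unitaries $w \in \cM^{\cV}$ with $w \cM_i w^* \cap \cM_i$ diffuse.
\end{enumerate}
Then $(\cN_i)_{i \in I}$ are freely independent.
\end{introthm}

\subsection{Broader context and motivation}

The invariant $h$ is implicit in work of Jung \cite{Jung} and was defined by Hayes \cite{Hayes}. Hayes, Jekel, Nelson, and Sinclair \cite{HJNS} combined it with concentration of measure to prove absorption theorems for free products. Recently, the freeness of commutants has been offered as evidence that the random embedding of a free group factor into a matrix ultraproduct is existential \cite{HJKE26}.

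The only earlier proof of freeness of the Pinsker algebras that we know is the one in \cite{JKE}. We keep its central idea, which is that a deviation probability $e^{-cn^2}$ survives a union bound over a net with $e^{\epsilon n^2}$ points \cite[\S 2.2]{JKE}. The surrounding argument is simplified in three ways.

First, \cite{JKE} obtains one almost sure event for each tuple of model-theoretic types of zero entropy. To handle uncountably many such tuples, it uses almost sure convergence of types, definable predicates, and countable saturation. This in turn requires an entropy for full types \cite[Remark 4.3]{JKE}. We attach the events to finite lists of rational moment conditions. There are only countably many lists, so the difficulty does not arise.

Second, \cite{JKE} couples the $U_i^{(n)}$ to conjugates of a fixed diagonal matrix, and uses band matrices to compare two kinds of covering numbers. We use the sampled matrix itself as the reference microstate in Hayes' definition. Conjugation invariance and Fubini's theorem then replace these steps. Averaging over separate conjugations of the variables is familiar from orbital free entropy \cite{HMU}.

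Third, \cite{JKE} controls an alternating moment by combining Voiculescu's theorem with the log-Sobolev inequality on the unitary group. We control a different expression, whose vanishing also implies freeness. It is a divergence on the unitary group, so integration by parts gives a Gaussian tail bound around $0$ for every $n$. The ingredients of this step are known. The expression and the freeness criterion come from Voiculescu's liberation gradient \cite{Voi99}. The integration by parts is the Schwinger--Dyson equation for Haar measure; see \cite{PV,CGMS} and \cite[\S 5.4]{AGZ}. Deducing tail bounds from such an identity follows the pattern of Stein's method for concentration \cite{Cha1,Cha2} and of recursive moment estimates \cite{BES}.

\subsection{Notation and organization}

Subalgebras are unital von Neumann subalgebras. We write $\tr$ for the tracial state of any tracial von Neumann algebra, including $M_n(\bC)$, and $\norm{x}_2 = \tr(x^*x)^{1/2}$. Let $\bU_n$ be the unitary group and $\bB_n$ the set of self-adjoint contractions in $M_n(\bC)$.

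For a bounded set $S$ of matrices, or of tuples of matrices, $N_\epsilon(S)$ is the largest size of a subset whose points have mutual $\norm{\cdot}_2$-distances at least $\epsilon$. A subset of this size is $\epsilon$-dense in $S$. We call $S \subseteq M_n(\bC)$ \emph{$\epsilon$-small} if $N_\epsilon(S) \leq e^{\epsilon n^2}$. Smallness passes to subsets and to unitary conjugates.

The probabilistic estimate is proved in \S \ref{sec: uniform}, and Theorem \ref{thm: main} in \S \ref{sec: Pinsker}. Those two sections do not depend on \S \ref{sec: further}, where we deduce the other results above and also recover the variant for types in \cite[Theorem 4.4]{JKE}.

\section{Uniform asymptotic freeness} \label{sec: uniform}

\subsection{A criterion for free independence}

For a word $\bi = (i_1,\dots,i_k) \in \bN^k$ and elements $x_1, \dots, x_k$ of a tracial von Neumann algebra, put
\[
\Phi_{\bi}(x_1,\dots,x_k) = \sum_{j:\, i_j = i_1} \bigl[ \tr(x_1 \cdots x_{j-1}) \tr(x_j \cdots x_k) - \tr(x_1 \cdots x_j) \tr(x_{j+1} \cdots x_k) \bigr],
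\]
where empty products equal $1$. This is a signed sum of at most $2k$ products, and each variable occurs once in each product. Hence $\Phi_{\bi}$ is multilinear, and for tuples of contractions,
\begin{equation} \label{eq: Lipschitz}
|\Phi_{\bi}(\mathbf{x}) - \Phi_{\bi}(\mathbf{x}')| \leq 2k^2 \max_j \norm{x_j - x_j'}_2.
\end{equation}

\begin{lem} \label{lem: criterion}
Let $\cA_1, \cA_2, \dots$ be subalgebras of a tracial von Neumann algebra. Suppose that $\Phi_{\bi}(x_1,\dots,x_k) = 0$ for every word $\bi$ and all self-adjoint $x_j \in \cA_{i_j}$ with $\norm{x_j} < 1$. Then $\cA_1, \cA_2, \dots$ are freely independent.
\end{lem}

\begin{proof}
By multilinearity, the hypothesis holds for all $x_j \in \cA_{i_j}$. Let $i_1 \neq i_2 \neq \dots \neq i_k$, and let $x_j \in \cA_{i_j}$ have trace zero. We show that $\tr(x_1 \cdots x_k) = 0$ by induction on $k$, the case $k = 1$ being given. For $k \geq 2$, expand the identity
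\[
\Phi_{(i_2,\dots,i_k,i_1)}(x_2,\dots,x_k,x_1) = 0.
\]
The first product is $\tr(x_2 \cdots x_k x_1) = \tr(x_1 \cdots x_k)$. Since $i_1 \neq i_2$, the last position does not occur in the sum. Thus every other product has a factor $\tr(x_2 \cdots x_\ell)$ with $2 \leq \ell \leq k$, which vanishes by induction.
\end{proof}

\subsection{Concentration via integration by parts}

Given a word $\bi$ of length $k$, a tuple $\mathbf{X} \in \bB_n^k$, and $V \in \bU_n$, let $\mathbf{X}^V$ be the tuple obtained by replacing $X_j$ with $VX_jV^*$ whenever $i_j = i_1$.

\begin{lem} \label{lem: tail}
If $\mathbf{X} \in \bB_n^k$ is fixed and $V$ is a Haar random unitary, then for all $\eta > 0$,
\[
\bP\bigl(|\Phi_{\bi}(\mathbf{X}^V)| \geq \eta\bigr) \leq 2 e^{-n^2 \eta^2/(16k^2)}.
\]
\end{lem}

\begin{proof}
Regard $(Y_1,\dots,Y_k) = \mathbf{X}^V$, $W = Y_1 \cdots Y_k$, and $F = \Phi_{\bi}(\mathbf{X}^V)$ as functions of $V$. For a smooth function $g$ on $\bU_n$ and a skew-adjoint matrix $H$, let $D_H g(V) = \frac{d}{ds}\big|_{s=0}\, g(e^{sH}V)$. Extend $H \mapsto D_H$ complex-linearly to all of $M_n(\bC)$. Each $D_H$ satisfies the Leibniz rule, and $\bE[D_H g] = 0$ by invariance of Haar measure. Moreover, $D_H Y_j = HY_j - Y_jH$ if $i_j = i_1$, and $D_H Y_j = 0$ otherwise. Therefore
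\[
D_H W = \sum_{j:\, i_j = i_1} \bigl[ Y_1 \cdots Y_{j-1} H Y_j \cdots Y_k - Y_1 \cdots Y_j H Y_{j+1} \cdots Y_k \bigr].
\]
The matrix units $E_{ab}$ satisfy $\sum_{a,b} (AE_{ab}B)_{ab} = n^2 \tr(A)\tr(B)$, so $\sum_{a,b} D_{E_{ab}} W_{ab} = n^2 F$. Summing the identities $\bE[D_{E_{ab}}(W_{ab}\, g)] = 0$ over $a$ and $b$ gives
\begin{equation} \label{eq: parts}
n^2\, \bE[Fg] = -\bE[D_W g],
\end{equation}
where $D_W g(V)$ means $D_H g(V)$ evaluated at $H = W(V)$.

Differentiating one of the products in $F$ gives at most $2k$ terms, each of modulus at most $\norm{H}$. Since $\norm{W} \leq 1$, we get $|D_W F| \leq 4k^2$. The same bound holds for $\overline{F}$, which is obtained from $F$ by reversing the order inside each trace. Taking $g = F^{p-1} \overline{F}{}^{\,p}$ in \eqref{eq: parts}, for an integer $p \geq 1$, yields
\[
n^2\, \bE |F|^{2p} \leq 4k^2 (2p-1)\, \bE |F|^{2p-2}.
\]
By induction, $\bE|F|^{2p} \leq p!\,(8k^2/n^2)^p$. Hence $\bE \exp(n^2|F|^2/(16k^2)) \leq \sum_{p \geq 0} 2^{-p} = 2$, and Markov's inequality finishes the proof.
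\end{proof}

\subsection{Matrices that depend on the unitaries}

We now let $X_j$ range over a small set determined by $U_{i_j}^{(n)}$.

\begin{defn}
A \emph{test} $\Gamma$ is a sequence of compact sets $\Gamma^{(n)} \subseteq \bU_n \times \bB_n$, each invariant under simultaneous unitary conjugation. Its \emph{fiber} over $U \in \bU_n$ is $\Gamma(U) = \{X : (U,X) \in \Gamma^{(n)}\}$. Thus $\Gamma(VUV^*) = V\Gamma(U)V^*$.
\end{defn}

\begin{prop} \label{prop: uniform}
Fix a countable family of tests. Almost surely, for every word $\bi = (i_1,\dots,i_k)$, all $\Gamma_1,\dots,\Gamma_k$ in the family, and every rational $\epsilon \in (0,1)$, the following implication holds for all sufficiently large $n$: if the $k$ fibers $\Gamma_j(U_{i_j}^{(n)})$ are $\epsilon$-small, then
\[
|\Phi_{\bi}(X_1,\dots,X_k)| < 8k^2\sqrt{\epsilon} \qquad \text{for all } X_j \in \Gamma_j(U_{i_j}^{(n)}).
\]
\end{prop}

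\begin{proof}
There are countably many choices of $\bi$, $\Gamma_1,\dots,\Gamma_k$, and $\epsilon$, so we may fix one. Let $m = \max_j i_j$, and let $\cE \subseteq \bU_n^m$ be the set of tuples $\mathbf{U}$ at which the implication fails. Failure of its hypothesis and failure of its conclusion each define a projection of a compact set, so $\cE$ is Borel. By the Borel--Cantelli lemma, it suffices to show that $\cE$ has Haar measure at most $2e^{-\epsilon n^2}$.

Let $\mathbf{U}^V$ be $\mathbf{U}$ with $U_{i_1}$ replaced by $VU_{i_1}V^*$. For each $V$, the map $\mathbf{U} \mapsto \mathbf{U}^V$ preserves Haar measure. By Fubini's theorem, it is enough to prove that $\bP(\mathbf{U}^V \in \cE) \leq 2e^{-\epsilon n^2}$ when $\mathbf{U}$ is \emph{fixed} and $V$ is Haar distributed.

Smallness of the fibers over $\mathbf{U}^V$ does not depend on $V$. So the probability is zero unless every $\Gamma_j(U_{i_j})$ is $\epsilon$-small. In that case, choose $\epsilon$-dense subsets $S_j \subseteq \Gamma_j(U_{i_j})$ with $|S_j| \leq e^{\epsilon n^2}$. The tuples in the fibers over $\mathbf{U}^V$ are exactly the $\mathbf{X}^V$ with $X_j \in \Gamma_j(U_{i_j})$. Hence if $\mathbf{U}^V \in \cE$, then by \eqref{eq: Lipschitz} some $\mathbf{X} \in S_1 \times \dots \times S_k$ satisfies
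\[
|\Phi_{\bi}(\mathbf{X}^V)| \geq 8k^2\sqrt{\epsilon} - 2k^2\epsilon \geq 6k^2\sqrt{\epsilon}.
\]
By Lemma \ref{lem: tail} and a union bound, this has probability at most
\[
e^{k\epsilon n^2} \cdot 2e^{-9k^2\epsilon n^2/4} \leq 2e^{-\epsilon n^2}. \qedhere
\]
\end{proof}

\section{Freeness of Pinsker algebras} \label{sec: Pinsker}

\subsection{$1$-bounded entropy} \label{subsec: entropy}

We recall Hayes' definition \cite[Definition A.2]{Hayes}, following \cite[\S 1.2]{HJNS} and taking all self-adjoint elements of norm less than $1$ as generators.

Let $\cA$ be a diffuse subalgebra of a tracial von Neumann algebra $\cM$. Choose a self-adjoint $z \in \cA$ with atomless spectral measure, and a norm-bounded sequence of self-adjoint $Z^{(n)} \in M_n(\bC)$ whose moments converge to those of $z$. Let $\mathbf{x}$ and $\mathbf{y}$ be finite tuples of self-adjoint elements of norm less than $1$, from $\cA$ and $\cM$ respectively. For $d \in \bN$ and $\gamma > 0$, let $\Xi^{(n)}(\mathbf{x}:\mathbf{y};d,\gamma)$ be the set of tuples $\mathbf{X}$ from $\bB_n$ for which some tuple $\mathbf{Y}$ from $\bB_n$ satisfies
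\[
|\tr q(Z^{(n)},\mathbf{X},\mathbf{Y}) - \tr q(z,\mathbf{x},\mathbf{y})| < \gamma
\]
for every non-commutative monomial $q$ of degree at most $d$. Then
\begin{equation} \label{eq: entropy}
h(\cA:\cM) = \sup_{\mathbf{x},\,\epsilon}\ \inf_{\mathbf{y},\,d,\,\gamma}\ \limsup_{n \to \infty} \frac{1}{n^2} \log N_\epsilon\bigl(\Xi^{(n)}(\mathbf{x}:\mathbf{y};d,\gamma)\bigr).
\end{equation}
The references use covering numbers, which give the same value because of the supremum over $\epsilon$. The invariant is well defined: any choice of $z$ and $Z^{(n)}$ may be used \cite[Theorem A.9]{Hayes}. The proof below uses no other fact about $h$.

\subsection{Proof of freeness of Pinsker algebras} \label{subsec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take integers $\ell, d \geq 0$, a rational $r > 0$, and a number $c_q \in \mathbb{Q}[\sqrt{-1}]$ for each monomial $q$ of degree at most $d$ in $\ell + 2$ variables. These data define a test
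\begin{equation} \label{eq: moment test}
\Gamma^{(n)} = \bigl\{(U,X) \in \bU_n \times \bB_n : \exists\, \mathbf{Y} \in \bB_n^{\ell}\ \ \forall q,\ \ |\tr q(\re U,X,\mathbf{Y}) - c_q| \leq r \bigr\}.
\end{equation}
There are countably many such tests. Fix an outcome for which \eqref{eq: Haar} holds and the conclusion of Proposition \ref{prop: uniform} holds for this family. The rest of the proof is deterministic. Let $\cQ$ be any matrix ultraproduct.

\smallskip
\noindent\textbf{Claim.} \emph{Let $x = [X_t]_t \in \cP_i$, where $\norm{x} < 1$ and $X_t \in \bB_{n(t)}$, and let $\epsilon > 0$. There is a test $\Gamma$ in the family such that, for $\cU$-almost every $t$, the fiber $\Gamma(U_i^{(n(t))})$ is $\epsilon$-small and contains $X_t$.}
\smallskip

By \eqref{eq: Haar}, we may compute $h(\cP_i:\cQ) = 0$ using $z = \re u_i$ and $Z^{(n)} = \re U_i^{(n)}$. Then \eqref{eq: entropy} provides $\mathbf{y}$, $d$, and $\gamma$ such that $\Xi^{(n)}(x:\mathbf{y};d,\gamma)$ is $\epsilon$-small for all large $n$. Choose a rational $r \in (0,\gamma/2)$ and $c_q \in \mathbb{Q}[\sqrt{-1}]$ with
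\[
|\tr q(z,x,\mathbf{y}) - c_q| < r \qquad \text{whenever } \deg q \leq d,
\]
and let $\Gamma$ be the test \eqref{eq: moment test}. By the triangle inequality, $\Gamma(U_i^{(n)}) \subseteq \Xi^{(n)}(x:\mathbf{y};d,\gamma)$, so this fiber is $\epsilon$-small for all large $n$. Next, represent $\mathbf{y}$ by tuples $\mathbf{Y}_t$ from $\bB_{n(t)}$. The moments of $(\re U_i^{(n(t))},X_t,\mathbf{Y}_t)$ converge along $\cU$ to those of $(z,x,\mathbf{y})$. Hence $X_t \in \Gamma(U_i^{(n(t))})$ for $\cU$-almost every $t$, which proves the claim.

Now let $\bi$ be a word of length $k$, let $x_j \in \cP_{i_j}$ be self-adjoint with $\norm{x_j} < 1$, and write $x_j = [X_{j,t}]_t$ with $X_{j,t} \in \bB_{n(t)}$. Given a rational $\epsilon \in (0,1)$, apply the claim to each $x_j$. Since $n(t) \to \infty$ along $\cU$, Proposition \ref{prop: uniform} gives
\[
|\Phi_{\bi}(x_1,\dots,x_k)| = \lim_{t \to \cU} |\Phi_{\bi}(X_{1,t},\dots,X_{k,t})| \leq 8k^2\sqrt{\epsilon}.
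\]
Let $\epsilon \to 0$ and apply Lemma \ref{lem: criterion}.
\end{proof}

\section{Further freeness results} \label{sec: further}

\subsection{Free independence in matrix ultraproducts}

The applications use the same standard facts as in \cite{JKE}; see \cite[Lemma A.12, Proposition 3.2, Theorem 3.8]{Hayes} and the list in \cite[\S 2.3]{HJKE21}. Let $\cP$ be the Pinsker algebra of a Haar unitary in a matrix ultraproduct $\cQ$.
\begin{enumerate}[(a)]
\item If $\cA \subseteq \cM \subseteq \cQ$, $h(\cA:\cM) = 0$, and $\cA \cap \cP$ is diffuse, then $\cA \subseteq \cP$.
\item For $\cA \subseteq \cM \subseteq \cQ$, we have $h(\cA:\cM) = 0$ if $\cA$ is diffuse and amenable. The same holds if $\cA$ is generated by the sequential commutation orbit of a Haar unitary in $\cM$ \cite[Fact 2.9]{KEP}.
\item If $w \in \cQ$ is unitary and $w\cP w^* \cap \cP$ is diffuse, then $w \in \cP$.
\end{enumerate}
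In the next two proofs, fix an outcome as in \S \ref{subsec: proof}.

\begin{proof}[Proof of Corollary \ref{cor: examples} and Theorem \ref{thm: commutants}]
If a unitary $w$ commutes with $u_i$, then $\mathrm{W}^*(u_i,w)$ is diffuse and abelian. So by (a) and (b), each algebra in Corollary \ref{cor: examples} lies in the corresponding $\cP_i$, and Theorem \ref{thm: main} applies.

In Theorem \ref{thm: commutants}, for every free ultrafilter on $\bN$, the elements $[B_{i,\ell}^{(n)}]_n$ lie in $\{u_i\}' \cap \cQ$. The trace of an alternating centered product therefore tends to $0$ along every free ultrafilter, and hence as $n \to \infty$.
\end{proof}

\subsection{Free independence in ultrapowers of free products}

As in \cite[\S 4.2]{JKE}, we transfer freeness through an embedding. Since Theorem \ref{thm: main} allows any index set, we can embed all of $\cM^{\cV}$ at once.

\begin{proof}[Proof of Theorem \ref{thm: free products}]
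Connes embeddability is preserved by tensor products and by free products \cite{Voi98}. Each moment to be checked involves finitely many indices, so after merging the remaining free factors into one, we may assume $I = \{1,\dots,m\}$.

Embed $L(\bZ) \mathbin{\overline{\otimes}} \cM$ in a matrix ultraproduct $\cQ$ over a sufficiently large index set. Any two Haar unitaries in $\cQ$ are conjugate, so there are unitaries $v_i \in \cQ$ conjugating the generator of $L(\bZ)$ to $u_i$. Then $v_i\cM_iv_i^*$ commutes with $u_i$. By Corollary \ref{cor: examples}, these algebras are free and so generate a copy of $\cM$. We may thus assume that $\cM \subseteq \cQ$ and that $\cM_i$ commutes with $u_i$.

Now $\cM^{\cV} \subseteq \cQ^{\cV}$. The algebra $\cQ^{\cV}$ is itself a matrix ultraproduct, over the product ultrafilter on pairs $(s,t)$ with matrix sizes $n(t)$. Its distinguished unitaries are the diagonal images of the $u_i$. Let $\cP_i$ be their Pinsker algebras in $\cQ^{\cV}$. Since $\cP_i$ contains the relative commutant of $u_i$, it contains $\cM_i$. By (a), (b), and (c), it contains $\cN_i$. Theorem \ref{thm: main} completes the proof.
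\end{proof}

\subsection{Orbital covering numbers and entropy for types}

Finally, Proposition \ref{prop: uniform} also gives the variant of Theorem \ref{thm: main} for the entropy $\Ent^{\cU}$ of \cite{Jekel}. That entropy counts microstates up to unitary conjugation, so we need a comparison with fibers. The following lemma adapts counting arguments from \cite[Lemma A.5]{Hayes} and \cite[\S 2, \S 3.2]{JKE}. Distances between pairs are measured by the maximum of the two $2$-norms.

\begin{lem} \label{lem: orbital}
For each $\epsilon > 0$ there is $\delta > 0$ with the following property. If the spectral measures of $U^{(n)} \in \bU_n$ converge to the uniform measure on the circle, then for all large $n$:
\begin{enumerate}[(1)]
\item The set $C_\delta$ of contractions $W$ with $\norm{[U^{(n)},W]}_2 \leq \delta$ is $\epsilon$-small.
\item If $\Gamma$ is a test and $\Gamma^{(n)}$ is covered by the $\delta$-neighborhoods of at most $e^{\delta n^2}$ unitary orbits, then $\Gamma(U^{(n)})$ is $\epsilon$-small.
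\end{enumerate}
\end{lem}

\begin{proof}
Both assertions persist when $\delta$ decreases, so we treat them separately.

(1) Choose $\rho \in (0,1)$ with $2\rho\log(1+4/\epsilon) \leq \epsilon$, and put $\delta = \rho\epsilon/4$. Work in an eigenbasis of $U^{(n)}$, with eigenvalues $\lambda_a$, and let $L$ be the span of the $E_{ab}$ with $|\lambda_a - \lambda_b| \leq \rho$. The closed set $\{|\lambda - \lambda'| \leq \rho\}$ has measure at most $\rho/2$ in the torus, so $L$ has real dimension at most $2\rho n^2$ for large $n$. Orthogonal projection onto $L$ moves each point of $C_\delta$ by at most $\delta/\rho = \epsilon/4$. It therefore sends an $\epsilon$-separated subset of $C_\delta$ to an $\epsilon/2$-separated subset of the $\norm{\cdot}_2$-unit ball of $L$. Comparing volumes gives $N_\epsilon(C_\delta) \leq (1+4/\epsilon)^{2\rho n^2} \leq e^{\epsilon n^2}$.

(2) Let $\delta_0$ be given by (1) for $\epsilon/8$, and put $\delta = \min(\delta_0/2,\epsilon/8)$. Choose an $\epsilon/8$-dense subset $S \subseteq C_{\delta_0}$ with $|S| \leq e^{\epsilon n^2/8}$. If $(U^{(n)},X)$ and $(U^{(n)},X')$ lie in the $\delta$-neighborhood of the same orbit, then $\norm{X' - WXW^*}_2 < 2\delta$ for some unitary $W \in C_{\delta_0}$. Hence $\norm{X' - W_0XW_0^*}_2 < \epsilon/2$ for some $W_0 \in S$. Fixing one such $X$ for each relevant orbit, we cover the fiber by at most $e^{\delta n^2}|S| \leq e^{\epsilon n^2}$ open balls of radius $\epsilon/2$. Each ball contains at most one point of an $\epsilon$-separated set.
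\end{proof}

Part (1) also gives a proof of Theorem \ref{thm: commutants} without entropy. Indeed, it verifies the claim in \S \ref{subsec: proof} for $\{u_i\}' \cap \cQ$ in place of $\cP_i$, using the tests $\{(U,X): \norm{[U,X]}_2 \leq \delta\}$ with $\delta > 0$ rational.

For the last result we use the language of formulas and types from \cite{Jekel}, and take $\cQ = \prod_{n \to \cU} M_n(\bC)$ with $\cU$ a free ultrafilter on $\bN$. If $\Ent^{\cU}(\cA:\cQ) = 0$, then for every $\delta > 0$, the type of any pair of contractions in $\cA$ has a neighborhood $\cO$ with this property: for $\cU$-almost every $n$, the pairs of $n \times n$ contractions with type in $\cO$ are covered by the $\delta$-neighborhoods of at most $e^{\delta n^2}$ unitary orbits.

\begin{prop}[{Compare \cite[Theorem 4.4]{JKE}}]
Almost surely, the following holds. If $(u_i')_{i \in \bN}$ has the same type in $\cQ$ as $(u_i)_{i \in \bN}$, and if $u_i' \in \cA_i \subseteq \cQ$ with $\Ent^{\cU}(\cA_i:\cQ) = 0$, then $\cA_1, \cA_2, \dots$ are freely independent.
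\end{prop}

\begin{proof}
Fix a countable set of formulas $\phi$ that is uniformly dense in the real continuous functions on the compact metrizable space of types of pairs of contractions. Fix an outcome satisfying \eqref{eq: Haar} and Proposition \ref{prop: uniform} for the tests $\{(U,X): \phi(U,X) \leq 0\}$.

Let $\bi$ be a word, let $x_j \in \cA_{i_j}$ be self-adjoint contractions, and let $\epsilon \in (0,1)$ be rational. Take $\delta$ from Lemma \ref{lem: orbital}, and a neighborhood $\cO_j$ of the type of $(u_{i_j}',x_j)$ as above. By Urysohn's lemma, some $\phi_j$ in our countable set is negative at this type and positive outside $\cO_j$. Consider the formula
\[
\psi(v_1,v_2,\dots) = \sup_{y_1,\dots,y_k} \min\bigl\{ |\Phi_{\bi}(\mathbf{y})| - 8k^2\sqrt{\epsilon},\ -\phi_1(v_{i_1},y_1),\ \dots,\ -\phi_k(v_{i_k},y_k) \bigr\},
\]
where the $y_j$ range over real parts of contractions. By Lemma \ref{lem: orbital}(2) and Proposition \ref{prop: uniform}, $\psi(U_1^{(n)},U_2^{(n)},\dots) \leq 0$ for $\cU$-almost every $n$. By {\L}o\'s's theorem, $\psi \leq 0$ at $(u_i)$, and hence at $(u_i')$. Substituting $y_j = x_j$ gives $|\Phi_{\bi}(\mathbf{x})| \leq 8k^2\sqrt{\epsilon}$. Let $\epsilon \to 0$ and apply Lemma \ref{lem: criterion}.
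\end{proof}

\end{document}
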